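\documentclass[11pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb, upref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\ra}{\rightarrow}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Thermodynamics of the discrete NLS]{A short derivation of the thermodynamics of the discrete nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chatterjee and Kirkpatrick computed the free energy of the focusing cubic discrete nonlinear Schr\"odinger equation in dimension at least three, and found a first-order phase transition. We derive both results, with smaller error terms, by rounding the masses at the sites down to a coarse grid.
\end{abstract}

\maketitle

\section{Introduction}
The focusing cubic nonlinear Schr\"odinger equation (NLS) for a function $w:\rr^d\times\rr\ra\cc$ reads
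\[
\mathrm{i}\partial_t w = -\Delta w - |w|^2w.
\]
Its flow conserves a mass and an energy. The energy is not bounded below, so a Gibbs measure can be formed only after the mass is cut off. Lebowitz, Rose and Speer \cite{LRS} constructed such a measure on the circle, and Bourgain \cite{B} proved its invariance.

For $d\ge 3$, Chatterjee and Kirkpatrick \cite{CK} replaced space by a finite graph and solved the resulting model exactly. Their main theorem is a formula for the limiting free energy, with a rate of convergence. They went on to show that above an explicit threshold a single site holds more than half of the mass. Related localization theorems for microcanonical ensembles are proved in \cite{C1, C2, Nam}. Dey, Kirkpatrick and Krishnan \cite{DKK} and Krishnan and Ray \cite{KR} study a different and harder scaling, in which the kinetic energy survives in the limit.

The proof in \cite{CK} cuts phase space into slices on which the $\ell^2$ and $\ell^4$ norms are nearly constant, and estimates the volume of each slice by comparison with a Gaussian vector. For the upper bound one must first show that a slice consists mostly of functions with one peak. This takes a truncation and several tail estimates. Degenerate slices need lemmas of their own, and the two phases are handled separately.

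In this article we avoid those steps. The vector of normalized masses lies in a simplex, and we round its coordinates down to multiples of $1/k$, where $k\approx\sqrt n$ and $n$ is the number of sites. There are only $e^{o(n)}$ possible outcomes. The vectors that give any one outcome lie in a smaller copy of the simplex, whose volume is known exactly. This has the following consequences:
\begin{itemize}
\item The free energy is found by one union bound, valid at every temperature. Nothing about localization is needed beforehand.
\item The error in the upper bound drops from $n^{-1/5+\ep}$ to $n^{-1/2}\log n$, and all constants in the free energy estimate are explicit.
\item The description of the phases, including the critical point, is read off from the cases of near equality in the same bound.
\end{itemize}
Section \ref{results} contains the statements. The proofs are self-contained.

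Several ingredients are borrowed. The removal of the kinetic term in Lemma \ref{simplex} and the calculus in Lemma \ref{calc} come from \cite{CK}. The volume formula \eqref{corner} is de Finetti's formula for uniform spacings (see \cite[Chapter I]{Feller}). The count of grid points is the one in Maurey's covering argument \cite{Pisier}. Bounding a partition function through a cover by few convex sets is a theme of the theory of nonlinear large deviations; see Chatterjee and Dembo \cite{CD} and especially Cook and Dembo \cite{CoD}. What we add is the observation that rounding \emph{down} gives a cover for which the union bound is sharp in this model.

\section{Set-up and main results}\label{results}
We use the notation of \cite{CK}. Fix a finite simple graph $G=(V,E)$ with $n$ vertices and maximum degree $D$, and a spacing $h>0$. The power and the Hamiltonian of $f\in\cc^V$ are
\[
N(f) := \sum_{x\in V}|f_x|^2, \qquad
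H(f) := \frac{2}{nh^2}\sum_{(x,y)\in E}|f_x-f_y|^2-\frac1n\sum_{x\in V}|f_x|^4.
\]
Given $\beta\ge0$ and $B>0$, the partition function is
\[
Z := \int_{\cc^V} e^{-\beta H(f)}1_{\{N(f)\le Bn\}}\,df,
\]
and $\psi$ denotes a random function whose density is the integrand divided by $Z$. The example to keep in mind is the discrete unit torus, for which $h=n^{-1/d}$, so that $nh^2\ra\infty$ exactly when $d\ge3$.

Throughout, $\theta:=\beta B^2$. For $\theta\ge2$ put
\begin{equation}\label{mdef}
\alpha := \frac12+\frac12\sqrt{1-\frac2\theta}, \qquad
m(\theta) := \theta\alpha-\frac12+\log(1-\alpha).
\end{equation}
The function $m$ has a single zero $\theta_c\approx2.455407$ (existence and uniqueness are checked in Lemma \ref{calc}). Let
\[
F(\beta,B) :=
\begin{cases}
\log(B\pi e) & \text{if } \theta\le\theta_c,\\
\log(B\pi e)+m(\theta) & \text{if } \theta>\theta_c.
\end{cases}
\]
The first theorem says that $F$ is the limiting free energy whenever $n$ and $nh^2$ tend to infinity with $D$ bounded.

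\begin{thm}\label{zthm}
For every graph $G$ and all $\beta\ge0$, $B>0$ and $h>0$,
\[
-\frac{4\beta BD}{nh^2}-\frac{1+\log n}{n}
\le \frac{\log Z}{n}-F(\beta,B)
\le \frac{2\theta+2\log(n+1)}{\sqrt n}.
\]
\end{thm}

This contains Theorem 2.1 of \cite{CK}. There the lower bound is $-Cn^{-1/5}-C(nh^2)^{-1}$, and the upper bound is $Cn^{-1/5+\ep}$ for $\ep\in(0,1/5)$, with a further term $Cn^{-4\ep/5}$ when $\theta\le\theta_c$.

The second theorem describes $\psi$. Write $M_1(\psi)\ge M_2(\psi)$ for the two largest of the numbers $|\psi_x|^2$, and let $a:=B\alpha$.

\begin{thm}\label{phase}
Let $h=n^{-p}$ with $0<p<1/2$. Let $q<1$ satisfy $q>\max\{2p,1/2\}$ if $\theta>\theta_c$, and $q>\max\{(1+2p)/2,3/4\}$ if $\theta\le\theta_c$. There is a constant $C=C(\beta,B,D,p,q)$ such that for $n>C$, the following hold outside an event of probability at most $e^{-n^q/C}$. If $\theta>\theta_c$, then
\begin{equation}\label{phase1}
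\begin{split}
&\biggl|\frac{H(\psi)}{n}+a^2\biggr|\le Cn^{-(1-q)/2}, \qquad
\biggl|\frac{N(\psi)}{n}-B\biggr|\le n^{-(1-q)},\\
&\biggl|\frac{M_1(\psi)}{n}-a\biggr|\le Cn^{-(1-q)/2}, \qquad
\frac{M_2(\psi)}{n}\le Cn^{-(1-q)}.
\end{split}
\end{equation}
If $\theta<\theta_c$, then
\begin{equation}\label{phase2}
\biggl|\frac{H(\psi)}{n}\biggr|\le 2n^{-2(1-q)}, \quad
\biggl|\frac{N(\psi)}{n}-B\biggr|\le n^{-(1-q)}, \quad
\frac{M_1(\psi)}{n}\le n^{-(1-q)}.
\end{equation}
If $\theta=\theta_c$, then one of \eqref{phase1} and \eqref{phase2} holds.
\end{thm}

This contains Theorem 2.2 of \cite{CK}, which has $4/5$ and $17/18$ in place of $1/2$ and $3/4$ in the conditions on $q$, and exponents half as large in the first three bounds of \eqref{phase1}. Like that theorem, it does not say which phase is the more likely at $\theta=\theta_c$. The further results of \cite{CK}, on the $H^1$ norm, the persistence of the mode and the law of a few coordinates, are deduced there from these two theorems, and we do not revisit them.

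Section \ref{prelim} restates the problem on a simplex and records some calculus. Theorems \ref{zthm} and \ref{phase} are proved in Sections \ref{zproof} and \ref{phaseproof}.

\section{Preliminary lemmas}\label{prelim}
For $u\in[0,\infty)^V$ write $|u|:=\sum_x u_x$ and $\|u\|^2:=\sum_x u_x^2$, so that $\|u\|\le|u|$. Let $U$ be uniformly distributed on the simplex
\[
T:=\{u\in[0,\infty)^V: |u|\le1\}.
\]
For Borel sets $A\subseteq T$, define
\[
Y(A):=\ee\bigl(e^{\theta n\|U\|^2}1_{\{U\in A\}}\bigr), \qquad Y:=Y(T).
\]
To a function $f$ we attach the masses $u(f)_x:=|f_x|^2/(Bn)$. The cutoff $N(f)\le Bn$ then says that $u(f)\in T$. Since $\sum_{E}|f_x-f_y|^2\le 2DN(f)$, every such $f$ satisfies
\begin{equation}\label{kinetic}
0\le H(f)+B^2n\|u(f)\|^2\le \frac{4BD}{h^2}.
\end{equation}

\begin{lmm}\label{simplex}
Let $\kappa:=4\beta BD/h^2$. Then
\[
\frac{e^{-\kappa}}{en}\,Y\le\frac{Z}{(B\pi e)^n}\le Y
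\qquad\text{and}\qquad
\pp(u(\psi)\in A)\le e^{\kappa}\,\frac{Y(A)}{Y}.
\]
\end{lmm}
\begin{proof}
By polar coordinates at each site, the map $f\mapsto u(f)$ carries $df$ to $(B\pi n)^n\,du$. The volume of $T$ is $1/n!$. So with $v:=(B\pi n)^n/n!$, the bound \eqref{kinetic} gives
\[
e^{-\kappa}v\,Y(A)\le\int_{\{u(f)\in A\}}e^{-\beta H(f)}\,df\le v\,Y(A).
\]
For $A=T$ the integral is $Z$. Both claims follow, the first because $(n/e)^n\le n!\le en(n/e)^n$.
\end{proof}

Next, define
\[
g(s):=\theta s^2+\log(1-s) \quad (0\le s\le1), \qquad g^*:=\max_{s} g(s),
\]
where $g(1)=-\infty$.

\begin{lmm}\label{calc}
The function $m$ has a unique zero $\theta_c$, and $\theta_c>2$. The set of maximizers of $g$ is $\{0\}$, $\{0,\alpha\}$ or $\{\alpha\}$ according as $\theta<\theta_c$, $\theta=\theta_c$ or $\theta>\theta_c$. Moreover $F(\beta,B)=\log(B\pi e)+g^*$.
\end{lmm}
\begin{proof}
We have
\[
g'(s)=\frac{2\theta s(1-s)-1}{1-s}.
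\]
If $\theta\le2$, then $g$ is strictly decreasing. If $\theta>2$, then $g'$ is positive on $(1-\alpha,\alpha)$ and negative outside the closure of this interval, so only $0$ and $\alpha$ can be maximizers. The values there are $g(0)=0$ and, since $\theta\alpha^2=\theta\alpha-1/2$, $g(\alpha)=m(\theta)$. As $g'(\alpha)=0$, we get $m'(\theta)=\alpha^2>1/4$ for $\theta>2$. Together with $m(2)=1/2-\log2<0$, this shows that $m$ changes sign exactly once, from negative to positive.
\end{proof}

The last lemma is needed only for Theorem \ref{phase}.

\begin{lmm}\label{near}
There are positive constants $\eta_0$ and $L$, depending only on $\theta$, such that if $0<\eta\le\eta_0$ and $g(s)\ge g^*-\eta$, then one of the following holds:
\begin{enumerate}
\item[\textup{(i)}] $\theta\ge\theta_c$, $s\ge1/2$ and $|s-\alpha|\le L\sqrt\eta$;
\item[\textup{(ii)}] $\theta\le\theta_c$ and $s\le2\eta$.
\end{enumerate}
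\end{lmm}
\begin{proof}
If $\alpha$ is a maximizer, then $\alpha>1/2$ and $g''(\alpha)=2\theta(1-2\alpha)/(1-\alpha)<0$. Hence, for some $L$, $g(s)\le g^*-(s-\alpha)^2/L^2$ on a neighborhood of $\alpha$ contained in $(1/2,1)$. If $0$ is a maximizer, then $g(s)\le g^*-s/2$ on a neighborhood of $0$, because $g'(0)=-1$. Off these neighborhoods the supremum of $g$ is less than $g^*$. Take $\eta_0$ smaller than the difference.
\end{proof}

\section{Proof of Theorem \ref{zthm} (Free Energy)}\label{zproof}
Let $R:=2\sqrt n\,(\theta+\log(n+1))$. By Lemmas \ref{simplex} and \ref{calc}, it is enough to show that
\begin{equation}\label{goal}
e^{ng^*}\le Y\le e^{ng^*+R}.
\end{equation}
Write $u\ge z$ if $u_x\ge z_x$ for all $x$. For $z\in T$, the set $\{u\in T:u\ge z\}$ equals $z+(1-|z|)T$. Therefore
\begin{equation}\label{corner}
\pp(U\ge z)=(1-|z|)^n.
\end{equation}

\subsection{Lower Bound}
Let $z$ have one coordinate equal to $s\in[0,1]$ and all others zero. By \eqref{corner},
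\[
Y\ge e^{\theta ns^2}\,\pp(U\ge z)=e^{ng(s)}.
\]
Now maximize over $s$.

\subsection{Upper Bound}
Let $k:=\lceil\sqrt n\,\rceil$, and for $u\in T$ define $[u]\in T$ by $[u]_x:=\lfloor ku_x\rfloor/k$. Each $[u]$ is a sum of $k$ vectors, each of which is zero or $1/k$ times a coordinate vector. So $[u]$ takes at most $(n+1)^k$ values. If $[u]=z$, then $u\ge z$ and
\begin{equation}\label{round}
0\le\|u\|^2-\|z\|^2=\sum_x(u_x-z_x)(u_x+z_x)\le\frac2k.
\end{equation}
Hence by \eqref{corner},
\begin{equation}\label{cell}
Y(\{u:[u]=z\})\le e^{2\theta n/k}\,e^{\theta n\|z\|^2}(1-|z|)^n.
\end{equation}
Since $\|z\|\le|z|$, the right side is at most $e^{2\theta n/k+ng(|z|)}\le e^{2\theta n/k+ng^*}$. Summing over $z$, and using $\sqrt n\le k\le2\sqrt n$, we get
\[
Y\le(n+1)^ke^{2\theta n/k+ng^*}\le e^{ng^*+R}.
\]
This proves \eqref{goal}, and with it Theorem \ref{zthm}.\qed

\section{Proof of Theorem \ref{phase} (Phase Transition)}\label{phaseproof}
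In this section $C$ stands for constants that depend only on $\beta$, $B$, $D$, $p$ and $q$, and $n$ is assumed to exceed such a constant. We keep $k$, $R$ and $[u]$ from Section \ref{zproof}, and put
\[
\eta:=\frac{n^{-(1-q)}}{4B}.
\]
In all cases $\max\{2p,1/2\}<q<1$. So we may assume that $1/k\le\eta\le\min\{\eta_0,1/2\}$.

The amount lost in passing from \eqref{cell} to $g^*$ is measured by
\[
J(z):=\bigl(g^*-g(|z|)\bigr)+\theta\bigl(|z|^2-\|z\|^2\bigr),
\]
a sum of two nonnegative terms. Indeed, the right side of \eqref{cell} equals $e^{2\theta n/k+ng^*-nJ(z)}$. Summing over those $z$ with $J(z)>\eta$ and using the lower bound in \eqref{goal} gives
\[
Y(\{u:J([u])>\eta\})\le e^{R-n\eta}\,Y.
\]
A dilation by the factor $1-\eta$ gives
\[
Y(\{u:|u|\le1-\eta\})=(1-\eta)^n\,\ee\bigl(e^{\theta n(1-\eta)^2\|U\|^2}\bigr)\le e^{-n\eta}\,Y.
\]
From now on let $u:=u(\psi)$, $z:=[u]$ and $s:=|z|$. By Lemma \ref{simplex}, the event
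\begin{equation}\label{good}
J(z)\le\eta \quad\text{and}\quad |u|>1-\eta
\end{equation}
fails with probability at most $2e^{\kappa+R-n\eta}$. This is at most $e^{-n^q/C}$, because $\kappa\le Cn^{2p}$ and $R\le C\sqrt n\log n$.

The rest is deterministic. Assume \eqref{good}. Then
\[
0\le B-\frac{N(\psi)}{n}=B(1-|u|)\le B\eta\le n^{-(1-q)},
\]
which is the bound on $N(\psi)$ in both \eqref{phase1} and \eqref{phase2}. By \eqref{kinetic} and \eqref{round},
\begin{equation}\label{energy}
\biggl|\frac{H(\psi)}{n}+B^2\|z\|^2\biggr|\le Cn^{2p-1}+Cn^{-1/2}.
\end{equation}
Finally $g(s)\ge g^*-\eta$, so Lemma \ref{near} applies. It remains to show that its alternative (i) implies \eqref{phase1} and that (ii) implies \eqref{phase2}. This settles all three cases of the theorem, since only (i) can occur when $\theta>\theta_c$ and only (ii) when $\theta<\theta_c$.

\subsection{Localized Phase}
Suppose that (i) holds, and let $o$ be a site where $z$ is largest. Then $\|z\|^2\le z_os$. Since $J(z)\le\eta$ and $\theta>2$,
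\begin{equation}\label{onesite}
s(s-z_o)\le s^2-\|z\|^2\le\eta/2.
\end{equation}
As $s\ge1/2$, this gives $\sum_{x\ne o}z_x=s-z_o\le\eta$. Rounding changes each coordinate by less than $1/k\le\eta$, so
\[
|u_o-\alpha|\le L\sqrt\eta+2\eta, \qquad \max_{x\ne o}u_x\le2\eta.
\]
In particular $u$ is largest at $o$ when $n>C$, and multiplying by $B$ yields the bounds on $M_1(\psi)$ and $M_2(\psi)$. Also, by \eqref{onesite} and (i), $\bigl|\|z\|^2-\alpha^2\bigr|\le C\sqrt\eta$. The right side of \eqref{energy} is at most $C\eta$, so the bound on $H(\psi)$ follows.

\subsection{Delocalized Phase}
Suppose that (ii) holds. Then every $u_x$ is at most $s+1/k\le3\eta$, so $M_1(\psi)/n\le3B\eta\le n^{-(1-q)}$. Moreover $\|z\|\le s\le2\eta$, so \eqref{energy} gives
\[
\biggl|\frac{H(\psi)}{n}\biggr|\le\frac14n^{-2(1-q)}+Cn^{2p-1}+Cn^{-1/2}.
\]
Here $\theta\le\theta_c$, and the hypothesis on $q$ says precisely that $-2(1-q)$ exceeds both $2p-1$ and $-1/2$. The right side is therefore at most $2n^{-2(1-q)}$ when $n>C$. This gives \eqref{phase2} and finishes the proof of Theorem \ref{phase}.\qed

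\end{document}
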